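# Hamiltonian description of radiation phenomena: exact corner conditions for free and self-interacting fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find explicit, necessary and sufficient corner conditions under which hyperboloidal Cauchy data and radiation data form one Hamiltonian system. They have the same form in every dimension and on a class of stationary backgrounds which includes Minkowski and Kerr spacetimes up to null infinity. They differ from the usual matching condition, which the evolution does not preserve. In four dimensions they remain valid for a quartic self-interaction. The Hamiltonian is the Trautman-Bondi energy plus the radiated energy.

**Keywords:** Trautman-Bondi energy, corner conditions, initial-characteristic value problem, Hamiltonian field theory.

## 1 Introduction

The energy which a radiating system retains at a given retarded time was defined by Trautman [1] and Bondi [2]. It decreases, so it cannot be the Hamiltonian of a closed system. A closed system arises when the emitted radiation is included among the canonical data [3, 4]. The field on a hyperboloid and the radiation must then fit together at the corner where they meet.

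Chmielowiec and Kijowski [5] studied this problem for the free massless field in a finite light cone of two- and four-dimensional Minkowski spacetime. In four dimensions they require the whole radiation field, past and future, to lie in $H^{1/2}(\mathbb R)\otimes L^2(S^2)$. This condition is implicit, because the future radiation is known only after the wave equation has been solved.

Characteristic problems are well understood for $H^1$ data, both for linear [6, 7] and for cubic [8, 9] equations. There the corner condition is equality of traces, but the symplectic form is only weakly non-degenerate. Half a derivative along null generators is familiar from quantum field theory [10, 11]. Integral matching conditions at half-integer regularity go back to Lions and Magenes [12], and occur in non-characteristic boundary problems [13]. The dependence of Hamiltonians on the topology of a null phase space is discussed in [14]. We know of no earlier determination of the conditions at a spacelike-null corner in the $H^{1/2}$ phase space.

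Our goal is to determine them. Let $x$ be the depth below the corner, $\phi(x)$ the field, $P(x)$ a primitive of its momentum, and $f(u)$, $u<0$, the radiation. For an angular mode of frequency $m$, put

$$
\mathcal C_m=\int_0^{1/m}\left\{\Big|\frac{\phi+P}{2}(x)-f(-x)\Big|^2+\Big|\frac{\phi-P}{2}(x)+f\Big(-\frac1{m^2x}\Big)\Big|^2\right\}\frac{dx}{x}. \tag{1}
$$

The corner conditions say that the sum of these numbers over all modes is finite. Thus the outgoing part of the data must continue the recent radiation, and the ingoing part must mirror the older radiation.

We prove that (1) defines a strongly symplectic phase space, preserved by the evolution, on all the backgrounds described below (Theorem 1). In the setting of [5] it is equivalent to the implicit condition given there (Theorem 2). The same phase space carries the flow of the $\phi^4$ theory (Theorem 3). The main tool is the purification of a scalar product, due to Chmielowski [15] and Verch [16]. The new step is to compute it in the presence of a corner.

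## 2 Hamiltonian description of the hyperboloidal initial value problem

We work with the conformally rescaled spacetime. Let $\Sigma$ be a compact manifold of dimension $n\ge1$ with boundary $S$. On $\mathbb R\times\Sigma$ take the metric

$$
g=-N^2d\tau^2+\gamma_{ab}(dy^a-X^ad\tau)(dy^b-X^bd\tau), \tag{2}
$$

where $N>0$, the Riemannian metric $\gamma$ and the vector field $X$ are independent of $\tau$ and smooth up to $S$. On $S$ we assume that $X=N\nu+b$, where $\nu$ is the outward unit normal and $b$ is a Killing field of $S$. Then $\mathbb R\times S$ is null, with generator $L=\partial_\tau+b$, and signals cross it only outwards.

The model of [5] is the Euclidean ball $|\xi|\le\xi_0=\frac{1-\epsilon}{1+\epsilon}$, with $X=\xi^k\partial_k$ and $N=\frac12[1-\epsilon+(1+\epsilon)|\xi|^2]$. We also allow $\epsilon=0$, when the boundary is null infinity itself. Further examples are the Schwarzschild and Kerr exteriors, sliced from the future horizon to null infinity [17]. There $b\neq0$ only on a rotating horizon.

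The real field $\psi$ satisfies

$$
\Box_g\psi=V\psi+\lambda\psi^3, \tag{3}
$$

with $V$ smooth and independent of $\tau$. The conformal wave equation is a special case. We take $\lambda=0$ until Section 2.4.

Choose a collar $[0,3)\times S$ with coordinate $x$. Choose a smooth positive density $d\mu$ equal to $dx\,d\sigma$ on the collar, where $d\sigma$ is the area element of $S$. Write $N\,d\mathrm{vol}_\gamma=\rho\,d\mu$. The Cauchy data are $\phi=\psi(\tau,\cdot)$ and $p=\rho N^{-2}(\dot\phi+X\phi)$. The Legendre transformation gives the Trautman-Bondi energy

$$
H_{\rm int}=\int_\Sigma\Big\{\frac{N^2}{2\rho}p^2-p\,X\phi+\frac\rho2\big(|\nabla\phi|^2+V\phi^2\big)+\frac{\lambda\rho}4\phi^4\Big\}d\mu .
$$

The radiation data are $f(u,y)=\psi(\tau+u,\Phi_uy)$ for $u\le0$ and $y\in S$, where $\Phi_u$ is the flow of $b$. They satisfy $\dot f=f_u-bf$ and carry the energy

$$
H_{\rm ext}=\int_{\mathbb R_-\times S}f_u(f_u-bf)\,du\,d\sigma .
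$$

Put $H=H_{\rm int}+H_{\rm ext}$. For triples $z=(\phi,p,f)$ the symplectic form is

$$
\Omega(z,\tilde z)=\int_\Sigma(p\tilde\phi-\tilde p\phi)\,d\mu+\int_{\mathbb R_-\times S}(f_u\tilde f-\tilde f_uf)\,du\,d\sigma .
$$

It is bounded on

$$
\mathcal E=\{z\in H^1(\Sigma)\times L^2(\Sigma)\times H^1(\mathbb R_-\times S):\ \phi|_S=f|_{u=0}\}.
$$

Testing against triples supported away from the corner shows that it is non-degenerate.

Along a smooth solution whose $f$ has bounded support, integration by parts gives

$$
\Omega_{\rm int}(\dot z,\delta z)=-\delta H_{\rm int}-\int_SL\psi\,\delta\phi\,d\sigma,\qquad
\Omega_{\rm ext}(\dot z,\delta z)=-\delta H_{\rm ext}+\int_SL\psi\,\delta f|_{u=0}\,d\sigma ,
$$

for the two parts of $\Omega$. For $\delta z\in\mathcal E$ the corner terms cancel:

$$
\Omega(\dot z,\delta z)=-\delta H. \tag{4}
$$

We now define the phase space. The symbols $\lesssim$ and $\approx$ denote one-sided and two-sided bounds up to constants. On a domain with boundary, $H^{\pm1/2}$ denotes the space of restrictions. Put

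$$
[v]_I^2=\int_I\int_I\frac{\|v(u)-v(u')\|^2}{(u-u')^2}\,du\,du',
$$

and let $\dot H^{1/2}(I)$ consist of the functions with $[v]_I<\infty$, modulo those independent of $u$.

Let $Y_j$ be an orthonormal basis of $L^2(S)$ with $(1-\Delta_S)Y_j=m_j^2Y_j$ and $m_j\ge1$. Denote the components of the data in the collar by $\phi_j,p_j,f_j$. The **phase space** $\mathcal P$ consists of the triples

$$
z\in H^{1/2}(\Sigma)\times H^{-1/2}(\Sigma)\times\dot H^{1/2}(\mathbb R_-;L^2(S))
$$

for which the $p_j$ have primitives $P_j$ making the following norm finite:

$$
\|z\|_{\mathcal P}^2=\|\phi\|_{H^{1/2}}^2+\|p\|_{H^{-1/2}}^2+[f]_{\mathbb R_-}^2+\sum_j\mathcal C_{m_j}(\phi_j,P_j,f_j). \tag{5}
$$

Adding $c$ to $f_j$ is compensated by adding $2c$ to $P_j$. For a given representative of $f$, each $P_j$ is unique, since non-zero constants are not in $L^2(dx/x)$. Along a Cauchy sequence the two differences in (1) converge, so the $P_j$ converge to primitives of the limiting $p_j$. Hence $\mathcal P$ is a Hilbert space.

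Finally we recall purification [15, 16]. Let $\Omega(z,w)=\langle Az,w\rangle$ be a bounded, non-degenerate, antisymmetric form on a real Hilbert space. Put

$$
\|z\|_*^2=\langle|A|z,z\rangle .
$$

This norm does not change if the scalar product is multiplied by a constant. In the polar decomposition $A=J|A|$, the operator $J$ is orthogonal and commutes with $|A|$. Therefore

$$
\|z\|_*=\sup\{\Omega(z,w):\|w\|_*\le1\}. \tag{6}
$$

So $\Omega$ is strongly symplectic on the completion: it identifies that space with its dual.

Let $T$ and $T'$ be bounded operators between two such spaces, with $\Omega_2(Tz,w)=\Omega_1(z,T'w)$. Verch's estimate [16, Theorem 2.2] is

$$
\|Tz\|_*^2\le\|T\|\,\|T'\|\,\|z\|_*^2 . \tag{7}
$$

Indeed, $A_2T=T'^*A_1$ gives $(T^*|A_2|T)^2\le\|T\|^2\|T'\|^2|A_1|^2$, and the square root is operator monotone. In particular, equivalent scalar products have equivalent purifications.

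We shall show that $\|\cdot\|_*\approx\|\cdot\|_{\mathcal P}$ on $\mathcal E$. We begin with a two-dimensional model, to which the general case reduces.

### 2.1 Two-dimensional Minkowski spacetime

Let $\mathcal E_1$ and $\mathcal P_1$ be the above spaces for $\Sigma=[0,\infty)$, with a single mode $m=1$. The norm of $\mathcal E_1$ is

$$
\int_0^\infty(p^2+\phi_x^2+\phi^2)\,dx+\int_{-\infty}^0(f_u^2+f^2)\,du .
$$

This is, up to a factor, the energy of a Klein-Gordon field of unit mass on a spacelike half-line joined to a null half-line.

We use the convention $F(u)=\int e^{iku}\hat F(k)\,dk$. For $\hat F\in C_c^\infty(\mathbb R\setminus\{0\})$ put

$$
\psi(t,x)=\int e^{i(\varpi t+qx)}\hat F(k)\,dk,\qquad \varpi=\tfrac12\big(k+\tfrac1k\big),\quad q=\tfrac12\big(k-\tfrac1k\big).
$$

Then $\psi_{tt}-\psi_{xx}+\psi=0$ and $\psi(u,u)=F(u)$. Let $(\phi,p)=(\psi,\psi_t)|_{t=0}$.

In the wedges $0\le t\le x$ and $x\le t\le0$ the phase is non-stationary, so $\psi$ decays rapidly. Integrating the energy current and the symplectic current over these wedges gives

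$$
\int_{\mathbb R_\pm}(p^2+\phi_x^2+\phi^2)\,dx=\int_{\mathbb R_\pm}(F_u^2+F^2)\,du,\qquad
\int_{\mathbb R_\pm}(p\tilde\phi-\tilde p\phi)\,dx=\int_{\mathbb R_\pm}(F_u\tilde F-\tilde F_uF)\,du .
$$

The parameter $k$ covers both branches of $\varpi^2-q^2=1$. Hence $F\mapsto(\phi,p)$ extends to a symplectic isometry of $H^1(\mathbb R)$ onto $H^1(\mathbb R)\times L^2(\mathbb R)$. Moreover, $F$ vanishes on $\mathbb R_-$ exactly when $(\phi,p)$ does.

The map

$$
ZF=(\phi|_{\mathbb R_+},\,p|_{\mathbb R_+},\,F|_{\mathbb R_-})
$$

is likewise a symplectic isometry into $\mathcal E_1$. It is onto. Given $z$, subtract $Z$ of the even extension of $f$; the remainder has $f=0$, and its Cauchy data can be extended by zero.

On the whole line, $|A|$ is the Fourier multiplier $2|k|/(1+k^2)$ in terms of $F$, and $(1+q^2)^{-1/2}$ in terms of $(\phi,p)$. Consequently

$$
\|ZF\|_*^2=c\,[F]_{\mathbb R}^2=\|\phi\|_{H^{1/2}(\mathbb R)}^2+\|p\|_{H^{-1/2}(\mathbb R)}^2 . \tag{8}
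$$

**The corner conditions are necessary.** We need an averaging estimate. If $\hat v\in L^1$ and $R(x)\approx1/x$, then

$$
\int_0^\infty\Big|v(\pm x)-\int_{|q|<R(x)}\hat v\,dq\Big|^2\frac{dx}x\lesssim\int|q|\,|\hat v|^2dq . \tag{9}
$$

To prove it, restrict to $2^{-l}\le x<2^{1-l}$ and split $\hat v$ at $|q|=2^l$. There are three contributions:

- the high frequencies, bounded by $2^l\int_{|q|>2^l}|\hat v|^2$ by Plancherel's theorem;
- the low frequencies, bounded by $2^{-l}\int_{|q|<2^l}q^2|\hat v|^2$, since $|e^{\pm iqx}-1|\le|q|x$;
- the shell between $2^l$ and $R(x)$, bounded by $\int_{|q|\approx2^l}|q||\hat v|^2$.

The last two bounds use the Schwarz inequality. Summing over $l\in\mathbb Z$ gives (9).

Let $\hat F\in C_c^\infty(\mathbb R\setminus\{0\})$ and $W(s)=\int_{|k|<s}\hat F\,dk$. Write $a\simeq\tilde a$ when $\int_0^1|a-\tilde a|^2dx/x\lesssim[F]_{\mathbb R}^2$. Applying (9) to $F$, in the variables $x$ and $1/x$, we get

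$$
F(-x)\simeq W(2/x),\qquad F(-1/x)\simeq W(x/2). \tag{10}
$$

Split $\phi=\phi_>+\phi_<$ according to $|k|>1$ and $|k|<1$. On each range the map $k\mapsto q$ is injective, and

$$
|q|\,\Big|\frac{dk}{dq}\Big|=|k|\,\frac{|k^2-1|}{k^2+1}\le|k| .
$$

Hence $\int|q||\hat\phi_\gtrless|^2dq\lesssim[F]_{\mathbb R}^2$. The inequality $|q|<\frac1x-\frac x4$ is equivalent to $\frac x2<|k|<\frac2x$. So (9) yields

$$
\phi_>(x)\simeq W(2/x)-W(1),\qquad \phi_<(x)\simeq W(1)-W(x/2). \tag{11}
$$

Since $\varpi-q=1/k$ and $\varpi+q=k$, we have $p=\partial_x(\phi_>-\phi_<)+e$, where

$$
|e(x)|\le\int\min(|k|,|k|^{-1})\,|\hat F|\,dk\lesssim[F]_{\mathbb R}.
$$

Choose the primitive $P=\phi_>-\phi_<+2W(1)+\int_0^xe$. Its last term is $\simeq0$. By (10) and (11),

$$
\tfrac12(\phi+P)\simeq W(2/x)\simeq F(-x),\qquad \tfrac12(\phi-P)\simeq-W(x/2)\simeq-F(-1/x).
$$

Together with (8), this shows that $Z$ extends to a bounded map $\dot H^{1/2}(\mathbb R)\to\mathcal P_1$.

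**The corner conditions are sufficient.** Suppose first that $f=0$. Then $\mathcal C_1=\frac12\int_0^1(\phi^2+P^2)\,dx/x$.

A function $v\in H^{1/2}(\mathbb R_+)$ extends by zero to $H^{1/2}(\mathbb R)$ exactly when $\int_0^1v^2dx/x<\infty$, and the corresponding norms are equivalent [12, Chapter 1, §11]. This applies to $\phi$.

Let $\chi$ be a cutoff equal to $1$ near $0$ and supported in $[0,1)$. Then $\chi P\in L^2$ and $(\chi P)_x\in H^{-1/2}(\mathbb R_+)$, so $\chi P\in H^{1/2}(\mathbb R_+)$. The same criterion therefore applies to $\chi P$. It follows that

$$
p=(\chi P)_x-\chi_xP+(1-\chi)p
$$

extends to an element of $H^{-1/2}(\mathbb R)$ supported in $[0,\infty)$. The extension is unique, because no non-zero element of $H^{-1/2}(\mathbb R)$ is supported at a point. Conversely, for such an element the primitive vanishing on $\mathbb R_-$ is locally in $H^{1/2}$, and so satisfies the criterion.

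Thus the triples in $\mathcal P_1$ with $f=0$ are exactly the pairs in $H^{1/2}(\mathbb R)\times H^{-1/2}(\mathbb R)$ supported in $[0,\infty)$, with equivalent norms. By translation, cutoff and mollification, pairs in $C_c^\infty(0,\infty)$ are dense among them. By (8), each such triple equals $ZF_0$ with $[F_0]_{\mathbb R}$ comparable to its norm.

For a general $z\in\mathcal P_1$, put $F^e(u)=f(-|u|)$, so that $[F^e]_{\mathbb R}\le2[f]_{\mathbb R_-}$. The triple $z-ZF^e$ has no radiation and has norm $\lesssim\|z\|_{\mathcal P_1}$. Therefore

$$
z=Z(F^e+F_0),\qquad [F^e+F_0]_{\mathbb R}\lesssim\|z\|_{\mathcal P_1}.
$$

If $z\in\mathcal E_1$, both $F^e$ and $F_0$ lie in $H^1(\mathbb R)$, so (8) gives $\|z\|_*\lesssim\|z\|_{\mathcal P_1}$. Since $Z$ is onto and $H^1$ is dense in $\dot H^{1/2}$, we conclude:

$$
\mathcal E_1\text{ is dense in }\mathcal P_1,\qquad \|z\|_*\approx\|z\|_{\mathcal P_1}\ \text{ on }\mathcal E_1. \tag{12}
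$$

### 2.2 Stationary spacetimes of arbitrary dimension

**The phase space.** First replace $\Sigma$ by the half-cylinder $[0,\infty)\times S$. The form $\Omega$ and the norms of $\mathcal E$ and $\mathcal P$ split into sums over the modes $Y_j$. So does the purified norm. In a mode of frequency $m$, substitute

$$
(\phi,p,f)\longmapsto\big(\phi(x/m),\ m^{-1}p(x/m),\ f(u/m)\big).
$$

This preserves $\Omega$ and turns the energy norm into a constant multiple of the norm of $\mathcal E_1$. It turns the contribution of the mode to (5) into the norm of $\mathcal P_1$; in particular, it turns $\mathcal C_m$ into $\mathcal C_1$. Hence (12) holds in every mode with the same constants, and so it holds on the half-cylinder.

Now let $\Sigma$ be compact and let $\hat\Sigma$ be its double. On $H^1(\hat\Sigma)\times L^2(\hat\Sigma)$ the purified norm is that of $H^{1/2}\times H^{-1/2}$, by the spectral theorem.

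Choose smooth functions with $\chi_0^2+\chi_1^2=1$, where $\chi_0=\chi_0(x)$ equals $1$ for $x\le1$ and is supported in $x<2$. Map $z$ to data on the half-cylinder and data on $\hat\Sigma$ by

$$
Tz=\big((\chi_0\phi,\chi_0p,f),\ (\chi_1\phi,\chi_1p)\big).
$$

Its symplectic adjoint is

$$
T'\big((\phi_0,p_0,f),(\phi_1,p_1)\big)=(\chi_0\phi_0+\chi_1\phi_1,\ \chi_0p_0+\chi_1p_1,\ f),
$$

and $T'T=1$. By (7), $\|Tz\|_*\approx\|z\|_*$. Both maps are also bounded in the norms (5), because (1) involves only $x<1$. Thus $\|z\|_*\approx\|z\|_{\mathcal P}$ on $\mathcal E$. Approximating $Tz$ and applying $T'$ shows that $\mathcal E$ is dense in $\mathcal P$.

The same reduction identifies the elements of $\mathcal P$ with $f=0$. They are the pairs which extend by zero to $H^{1/2}(\hat\Sigma)\times H^{-1/2}(\hat\Sigma)$, with equivalent norms. Smooth pairs supported in the interior are dense among them.

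**The evolution.** Extend the coefficients of (2) and (3) smoothly to $\hat\Sigma$. We use Hörmander's theorem [6], which concerns smooth wave equations on spatially compact spacetimes. Let a Cauchy surface be a Lipschitz graph which is spacelike or null almost everywhere. Then finite-energy solutions correspond bijectively to data on it. These data are the field in $H^1$, and its time derivative in an $L^2$ space whose weight vanishes on the null part.

In coordinates carried along $\partial_\tau+X$, the surface

$$
\big(\{0\}\times\Sigma\big)\ \cup\ \big([-a,0]\times S\big)\ \cup\ \big(\{-a\}\times(\hat\Sigma\setminus\Sigma)\big)
$$

is such a graph for each $a>0$. Indeed, the orbits of $\partial_\tau+X$ cross $\mathbb R\times S$ transversally and only outwards. Any $z\in\mathcal E$ supplies data on the first two pieces, and we extend them to the third. This gives a solution on $[-a,\infty)\times\Sigma$.

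Contract the timelike field $\partial_\tau+X$ with the stress tensor of (3), with $V$ replaced by $1$. The divergence theorem gives

$$
\big|\,\mathsf e(\tau_2)+\mathsf f(\tau_1,\tau_2)-\mathsf e(\tau_1)\big|\le C\int_{\tau_1}^{\tau_2}\mathsf e\,d\tau, \tag{13}
$$

where

$$
\mathsf e\approx\|\phi\|_{H^1}^2+\|p\|_{L^2}^2,\qquad \mathsf f\approx\|\psi\|_{H^1([\tau_1,\tau_2]\times S)}^2 .
$$

This holds for smooth solutions, and by density for finite-energy ones.

By Gronwall's inequality in both time directions, the solution in $\mathbb R\times\Sigma$ does not depend on $a$ or on the extension of the data. It also depends boundedly on $z$. Earlier radiation is merely translated and moved by isometries. We obtain a strongly continuous group $U_\tau$ on $\mathcal E$.

For any bounded time interval, data with smooth trajectories and $f$ of bounded support are dense in $\mathcal E$. To see this, approximate Hörmander's solution by smooth solutions. Then join their boundary values, by a cutoff earlier than that interval, to smooth approximations of $f$ with bounded support.

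For such data (4) holds. Since $H$ is quadratic, (4) implies conservation of $\Omega$ and $H$. By continuity both are conserved on all of $\mathcal E$, and for $z(\tau)=U_\tau z$ we have Hamilton's equation

$$
\Omega\big(z(\tau)-z(0),w\big)=-\int_0^\tau dH(z(s))\,w\ ds,\qquad w\in\mathcal E. \tag{14}
$$

Finally, apply (7) with $T=U_\tau$ and $T'=U_{-\tau}$. The group is bounded in the purified norm, locally uniformly in $\tau$. We have proved:

**Theorem 1.** *The space $\mathcal E$ is dense in $\mathcal P$, and $\Omega$ extends to a strongly symplectic form on $\mathcal P$. The evolution extends to a strongly continuous group of bounded symplectic maps of $\mathcal P$. On the invariant subspace $\mathcal E$ it satisfies (14) and conserves $H=H_{\rm int}+H_{\rm ext}$.*

For $b=0$, conservation of $H$ is the mass-loss formula

$$
H_{\rm int}(\tau)=H_{\rm int}(0)-\int_0^\tau\!\!\int_S\dot\psi^2\,d\sigma\,ds .
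$$

Since the purified norm makes no reference to the collar, the choice of collar does not affect $\mathcal P$.

**The conditions cannot be weakened.** Suppose that $\Omega$ is bounded in a norm $\|\cdot\|'\lesssim\|\cdot\|_{\mathcal P}$. Then (6) gives $\|z\|_{\mathcal P}\lesssim\|z\|'$, so the two norms are equivalent.

**They cannot be strengthened.** Let $\mathcal P^\flat\subset\mathcal P$ be the invariant subspace on which $f$ has a representative in $L^2$, with norm $\|z\|_{\mathcal P}+\|f\|_{L^2}$. This is the fall-off assumed in [5].

For $z\in\mathcal P^\flat$ put $F_1(u)=\chi(u)f(-|u|)$, where $\chi$ is smooth, equals $1$ for $u\le0$ and vanishes for $u\ge1$. Put $h(u,y)=F_1(u+2,\Phi_{-2}y)$, which is supported in $u\le-1$. The triple $(0,0,h)$, with $P_j=0$, has corner sum

$$
\int_0^\infty\|h(-u)\|^2\frac{du}u\le\|h\|_{L^2}^2 .
$$

Its norm is therefore $\lesssim\|f\|_{H^{1/2}(\mathbb R_-;L^2(S))}$. The radiation component of $U_{-2}(0,0,h)$ is $f$. Hence

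$$
z=z_0+U_{-2}(0,0,h), \tag{15}
$$

where $z_0\in\mathcal P$ has no radiation.

So every invariant linear space contains $\mathcal P^\flat$, once it contains the radiation-free elements of $\mathcal P$ and the $H^{1/2}$ radiation supported away from the corner. Approximating $z_0$ and $h$ in (15) also shows that $\mathcal E$ is dense in $\mathcal P^\flat$.

**Ordinary matching fails.** If $\phi$ and $f$ joined to an $H^{1/2}$ function of $x$ with values in $L^2(S)$, we would have the Lions-Magenes condition

$$
\int_0^1\|\phi(x)-f(-x)\|_{L^2(S)}^2\frac{dx}x<\infty. \tag{16}
$$

Add the two differences in (1). We see that, for $z\in\mathcal P$, condition (16) implies

$$
\sum_j\int_{1/m_j}^\infty|f_j(-u)|^2\frac{du}u<\infty. \tag{17}
$$

For $n=1$ there are finitely many modes, and (17) is automatic on $\mathcal P^\flat$. Then (1) says only that both $\phi$ and $P$ match $f$, in agreement with the two-dimensional result of [5].

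For $n\ge2$ the frequencies $m_j$ are unbounded. For $m\ge e$ put

$$
v_m(u)=(\log m)^{-1/2}\min\{\log^+(1/|u|),\ \log m\}.
$$

This is the trace on a line of a radial function with bounded norm in $H^1(\mathbb R^2)$. So $\|v_m\|_{H^{1/2}}\lesssim1$. On the other hand,

$$
\int_{1/m}^1v_m^2\,\frac{du}u=\tfrac13(\log m)^2 .
$$

Choose distinct $j_i$ with $\log m_{j_i}\ge i$, and put $f=\sum_ii^{-1}v_{m_{j_i}}Y_{j_i}$. Then $f\in H^{1/2}(\mathbb R_-;L^2(S))$, but (17) fails. Adding constants to the $f_j$ does not help, since the integrals would then diverge at infinity.

With $h$ constructed from $f$ as above, $(0,0,h)$ vanishes near the corner, while $U_{-2}(0,0,h)$ violates (16). *For $n\ge2$, therefore, the evolution does not preserve ordinary $H^{1/2}$ matching.*

### 2.3 Four-dimensional Minkowski spacetime

Consider the model of [5], with $n=3$ and $0<\epsilon<1$. Let $\hat\varphi$ be the physical field, and let $F(u)=\psi(u,\cdot)|_S$, $u\in\mathbb R$, be the whole radiation field. On the boundary cone the Minkowski radius is $r=r_0e^{-\epsilon u}$, and $r\hat\varphi=\xi_0F$. This last function is the $f_\epsilon$ of [5].

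We first compute the norm of $F$ for $z\in\mathcal E$ with $f=0$. Map Minkowski spacetime into the Einstein cylinder $\mathbb R\times S^3$ by $t\pm r=\tan\frac{T\pm\theta}2$.

The slice $\tau=0$ lies on the hyperboloid $t^2-r^2=1$. It becomes the cap $T=\pi/2$, $\theta\le\theta_0$, where $\tan(\theta_0/2)=\xi_0$. The future part of the boundary lies on the cone $T+\theta=\pi/2+\theta_0$. This cone, with $0\le\theta\le\pi$, is a Cauchy surface of the cylinder.

The conformal change multiplies the data by smooth positive functions and adds a smooth multiple of $\phi$ to $p$. After extension by zero, $\|z\|_{\mathcal P}$ is therefore equivalent to the norm of the cylinder data in $H^{1/2}(S^3)\times H^{-1/2}(S^3)$.

Let $\Psi$ be a solution on the cylinder, and let $G$ be the restriction of $\sin\theta\,\Psi$ to the cone. We use the standard frequency splitting on a null surface (cf. [10]). The square of the above norm is $|\Omega(\Psi,J\Psi)|$, where $J$ multiplies the two frequency parts by $\pm i$. Up to sign, the flux of $\Omega$ through the cone is

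$$
\int_0^\pi\!\!\int_{S^2}(G_\theta\tilde G-\tilde G_\theta G)\,d\omega\,d\theta .
$$

A mode of one frequency sign is $e^{-ikT}$, $k\ge1$, times a homogeneous polynomial of degree $k-1$ on $S^3\subset\mathbb R^4$. Its $G$ is a combination of $1,e^{2i\theta},\dots,e^{2ik\theta}$. Modulo functions independent of $\theta$, the operator $J$ thus acts on $G$ as the Hilbert transform of the circle $\mathbb R/\pi\mathbb Z$, up to sign.

It follows that the norm of $\Psi$ is a constant times the $\dot H^{1/2}$ seminorm of $G$ on this circle. This holds for finite sums of modes, and by density for finite-energy solutions.

For our data, $G$ vanishes for $\theta>\theta_0$, by finite speed of propagation. On $[0,\theta_0]$ it equals $\xi_0F$, and $\theta\mapsto r$ is a diffeomorphism onto $[0,r_0]$. The seminorm on the circle is therefore equivalent to that of $G$ as a function of $r$, extended by zero. Substituting $r=r_0e^{-\epsilon u}$ in

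$$
[G]_{\mathbb R}^2=[G]_{\mathbb R_+}^2+2\int_0^\infty\|G\|^2\frac{dr}r
$$

we obtain

$$
\|z\|_{\mathcal P}^2\approx\iint\frac{\epsilon^2\|F(u)-F(u')\|^2}{4\sinh^2\frac{\epsilon(u-u')}2}\,du\,du'+2\epsilon\int\|F\|^2du\approx\|F\|_{H^{1/2}(\mathbb R;L^2)}^2 .
$$

For general $z\in\mathcal E$, use (15). The whole radiation field of the second term is $F_1$. Both $\|z\|_{\mathcal P^\flat}$ and $\|F\|_{H^{1/2}(\mathbb R;L^2)}$ are then equivalent to $\|z_0\|_{\mathcal P}+\|f\|_{H^{1/2}(\mathbb R_-;L^2)}$.

Every smooth $F$ of compact support occurs, by backward evolution from zero Cauchy data at a late time. Since $\mathcal E$ is dense in $\mathcal P^\flat$, we have proved:

**Theorem 2.** *In the four-dimensional model of [5], the map $z\mapsto f_\epsilon$ extends to an isomorphism of $\mathcal P^\flat$ onto $H^{1/2}(\mathbb R)\otimes L^2(S^2)$. The implicit condition of [5] is thus equivalent to finiteness of (5) together with $f\in L^2$.*

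### 2.4 Self-interacting field

Let $n=3$ and $\lambda\in\mathbb R$, on any of the backgrounds (2). Write $\iota Q=(0,Q,0)$, so that $\Omega(\iota Q,\tilde z)=\int_\Sigma Q\tilde\phi\,d\mu$. Equation (3) with prescribed past radiation reads

$$
z(\tau)=U_\tau z(0)+\int_0^\tau U_{\tau-s}\,\iota Q(s)\,ds,\qquad Q=-\lambda\rho\phi^3 . \tag{18}
$$

**Local flow.** We use the Strichartz estimate for smooth wave operators on a closed three-manifold [18, 19]. On a bounded time interval, the $L^4$ spacetime norm of a solution is bounded by the $H^{1/2}\times H^{-1/2}$ norm of its data.

Let $0\in I\subset[-1,1]$. Extend the Cauchy data at the earliest time of $I$ to $\hat\Sigma$. By Theorem 1, the field of $U_\tau z$ has $L^4(I\times\Sigma)$ norm $\lesssim\|z\|_{\mathcal P}$. By the duality (6),

$$
\Big\|\int_IU_{-s}\,\iota Q(s)\,ds\Big\|_{\mathcal P}\lesssim\|Q\|_{L^{4/3}(I\times\Sigma)} .
$$

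Since $4/3<4$, the Christ-Kiselev lemma [20] allows us to truncate the resulting $L^{4/3}\to L^4$ estimate to $s$ between $0$ and $\tau$. For an arbitrary source $Q$ in (18) we obtain

$$
\sup_I\|z\|_{\mathcal P}+\|\phi\|_{L^4(I\times\Sigma)}\le C\big(\|z(0)\|_{\mathcal P}+\|Q\|_{L^{4/3}(I\times\Sigma)}\big). \tag{19}
$$

This holds first for $z(0)\in\mathcal E$ and $Q\in C(I;L^2)$. It extends by density, as does the continuity of $z(\tau)$ in $\mathcal P$. In the same way, two solutions with sources $Q$ and $\tilde Q$ satisfy

$$
\Omega(z,\tilde z)\Big|_0^\tau=\int_0^\tau\!\!\int_\Sigma(Q\tilde\phi-\tilde Q\phi)\,d\mu\,ds. \tag{20}
$$

Given $z(0)\in\mathcal P$, shrink $I$ until the free field is small in $L^4$. The map $\phi\mapsto\phi^3$ is a bounded polynomial from $L^4$ to $L^{4/3}$. By (19), equation (18) is then a contraction, and its solution depends analytically on $z(0)$.

Suppose that two solutions have $L^4$ norms at most $K$ on a bounded interval $I$. Divide $I$ into pieces on which both norms are small. Then (19) gives

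$$
\sup_I\|z-\tilde z\|_{\mathcal P}+\|\phi-\tilde\phi\|_{L^4}\le C(K,I)\,\|z(0)-\tilde z(0)\|_{\mathcal P}. \tag{21}
$$

In particular, solutions are unique. Linearized solutions have the source $-3\lambda\rho\phi^2\delta\phi$, for which the right side of (20) vanishes. So the flow is symplectic.

**Global flow.** Since $H^1(\Sigma)\subset L^6(\Sigma)$, the cubic term is locally Lipschitz from $H^1$ to $L^2$. Hence (18) is also locally solvable in $\mathcal E$, for a time depending only on the norm of the data.

Inserting (18) in the linear identity (14) gives (14) with the full Hamiltonian. The quadratic part of $H$ has derivative $\int Q\dot\phi\,d\mu$, which cancels the derivative of the quartic part. So $H$ is conserved.

Let $\lambda\ge0$. Inequality (13) remains true when terms comparable to $\lambda\int\psi^4$ are included in $\mathsf e$ and $\mathsf f$. This follows from the linear identity with an $L^2$ source, and from the divergence theorem for $\psi^4\in W^{1,1}$.

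Forward in time, (13) bounds $\mathsf e$ and the new radiation. Backward in time, $\mathsf f$ is bounded by the given data, since $H^1(\mathbb R_-\times S)\subset L^4$. So solutions in $\mathcal E$ are global.

Finally, let $\lambda>0$ and suppose that $\partial_\tau$ is causal, as in Minkowski and Schwarzschild spacetimes. Then $|X|\le N$ and $b=0$. All terms of $H$ containing $p$ or derivatives add up to a non-negative quantity, and so

$$
H\ge\frac\lambda8\int_\Sigma\rho\,\phi^4\,d\mu-C .
$$

Let $z_i\in\mathcal E$ converge in $\mathcal P$, with $H(z_i)$ bounded. Their fields are then uniformly bounded in $L^4$ on each bounded time interval. By (21) their trajectories converge to a global solution. We have proved:

**Theorem 3.** *Let $n=3$.*

*(a) For every $\lambda\in\mathbb R$, every $z\in\mathcal P$ has a unique local trajectory, in both time directions, which is continuous in $\mathcal P$ and has $\phi\in L^4$. The flow maps are analytic and symplectic. In particular, the interaction preserves the corner conditions (1).*

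*(b) For $\lambda\ge0$, the flow is global on $\mathcal E$. There it satisfies (14) and conserves the sum of the Trautman-Bondi energy and the radiated energy.*

*(c) For $\lambda>0$ and causal $\partial_\tau$, the flow is global for every $z\in\mathcal P$ which is a limit of elements of $\mathcal E$ with bounded Hamiltonian.*

We make no claim of global existence for other interacting data in $\mathcal P$.

## References

[1] A. Trautman, Bull. Acad. Pol. Sci., Sér. sci. math. astr. phys. 6 (1958) 407.

[2] H. Bondi, M. G. J. van der Burg, A. W. K. Metzner, Proc. Roy. Soc. London A 269 (1962) 21.

[3] P. T. Chruściel, J. Jezierski, J. Kijowski, *Hamiltonian Field Theory in the Radiating Regime*, Springer, 2002.

[4] J. Jezierski, *Bondi mass in classical field theory*, Acta Phys. Polon. B 29 (1998) 667.

[5] W. Chmielowiec, J. Kijowski, *Hamiltonian description of radiation phenomena: Trautman-Bondi energy and corner conditions*, arXiv:0812.3759.

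[6] L. Hörmander, *A remark on the characteristic Cauchy problem*, J. Funct. Anal. 93 (1990) 270.

[7] C. Bär, R. Tagne Wafo, *Initial value problems for wave equations on manifolds*, arXiv:1408.4995.

[8] J. C. Baez, I. E. Segal, Z.-F. Zhou, *The global Goursat problem and scattering for nonlinear wave equations*, J. Funct. Anal. 93 (1990) 239.

[9] J. Joudioux, *Conformal scattering for a nonlinear wave equation on a curved background*, arXiv:1004.1464.

[10] B. S. Kay, R. M. Wald, Phys. Rep. 207 (1991) 49.

[11] C. Gérard, M. Wrochna, *Construction of Hadamard states by characteristic Cauchy problem*, arXiv:1409.6691.

[12] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972.

[13] C. Audiard, *On the sharp regularity of solutions to hyperbolic boundary value problems*, arXiv:2206.13293.

[14] M. Bruno, S. Speziale, *Horizon dynamical entropies and phase space topology*, arXiv:2611.32444.

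[15] P. Chmielowski, Class. Quantum Grav. 11 (1994) 41.

[16] R. Verch, *Continuity of symplectically adjoint maps and the algebraic structure of Hadamard vacuum representations for quantum fields on curved spacetime*, Rev. Math. Phys. 9 (1997) 635.

[17] A. Zenginoğlu, *Hyperboloidal foliations and scri-fixing*, Class. Quantum Grav. 25 (2008) 145002.

[18] L. V. Kapitanski, *Some generalizations of the Strichartz-Brenner inequality*, Leningrad Math. J. 1 (1990) 693.

[19] G. Mockenhaupt, A. Seeger, C. D. Sogge, J. Amer. Math. Soc. 6 (1993) 65.

[20] M. Christ, A. Kiselev, *Maximal functions associated to filtrations*, J. Funct. Anal. 179 (2001) 409.
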